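\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.95in]{geometry}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\SSCA}{\textsc{SSCA}}
\newcommand{\Split}{\textsc{Set Splitting}}

\title{A Short Hardness Proof for Optimizing the Steady-State Travel Time\\ of Nash Flows over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of spending a budget on arc capacities so as to minimize the steady-state travel time of a Nash flow over time. Dahlmeier, Paschmanns, Ritter and Skorupinski proved that it is strongly NP-hard on acyclic networks. They also proved that, unless $\mathrm{P}=\mathrm{NP}$, the optimal travel time cannot be reached in polynomial time even with $N^{1-\varepsilon}$ times the budget, where $N$ is the number of nodes. We give a shorter proof of this theorem. It reads the travel time as the marginal cost of a static flow and reduces directly from \Split. Our networks have positive integral capacities and transit times in $\{0,1,2\}$, and the hardness persists when the travel time may exceed the optimum by any factor below $2$. Finally, we give brief proofs of their results on hyperplanes and on series-parallel networks.
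\end{abstract}

\section{Introduction}
When a road or a data link receives more traffic than it can serve, a queue forms, and selfish users respond by changing their routes. Nash flows over time describe this process in Vickrey's bottleneck model \cite{Vickrey}. For one source and one sink, their structure was uncovered by Koch and Skutella \cite{KS}. They are known to exist \cite{CCL} and to have unique travel times \cite{CCL,OSV}. If the network can carry the inflow, then all queues freeze after finite time \cite{CCO}, and every later user needs the same time to reach the sink. This is the \emph{steady-state travel time}.

\subsection{Steady State Capacity Augmentation}
Dahlmeier, Paschmanns, Ritter and Skorupinski \cite{DPRS} asked how a budget for additional capacity should be distributed to make this time as small as possible. They named the problem \emph{Steady State Capacity Augmentation} (\SSCA). On series-parallel networks, they showed that a slight excess over the budget makes it tractable. For general networks they proved the following theorem, which is our subject.

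\begin{description}
\item[Hardness theorem {\cite[Theorems 4.12 and 4.13]{DPRS}}.] \SSCA\ is strongly NP-hard on directed acyclic graphs (DAGs). Unless $\mathrm{P}=\mathrm{NP}$, for no fixed $\varepsilon\in(0,1)$ can a polynomial-time algorithm attain, on all DAGs, the optimal travel time for budget $B$ while spending at most $B+N^{1-\varepsilon}\max\{B,u_0\}$. Here $N$ is the number of nodes and $u_0$ is the inflow rate.
\end{description}

\subsection{Overview and Results}
Section~\ref{sec:model} recalls the model and the one result on equilibria that we use, the linear programming description of steady states from \cite{CCO}. Section~\ref{sec:structure} shows that the objective of \SSCA\ is the cost of the last unit of a minimum cost flow.

Section~\ref{sec:hardness} proves the hardness theorem by a reduction from \Split. If the sets can be split, an explicit flow and a count of the paths of length $0$ show that travel time $1$ is achievable. If travel time below $2$ is achieved, a splitting can be read off from any minimum cost flow.

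The proof in \cite{DPRS} starts from \textsc{$k$-Disjoint Paths}. One direction uses staggered transit times and Hall's theorem. The other invokes a min-max formula for series-parallel networks, which rests on a lemma about cuts and on the analysis of a hyperplane arrangement. Our proof uses none of these ingredients. It also needs no arcs of capacity zero, and it yields a gap of a factor $2$ in the travel time.

The appendix is not needed for the hardness theorem. It gives short proofs of the hyperplane theorem and of the series-parallel results of \cite{DPRS}.

\subsection{Related Literature}
The closest work is \cite{DPRS}, and we keep two devices from its reduction. These are the long chains of arcs, which are too expensive to widen, and the direct source-sink arc, which keeps the instance feasible. There, too, two flow-carrying paths that meet in a node create a path that is too long. Our Lemma~\ref{lem:marginal} recasts their Lemma~3.5. It combines their rescaling of the inflow with textbook sensitivity analysis \cite[Section~5.2]{BT}. Corollary~\ref{cor:path} is the counterpart of their Observation~3.8. What is new is the \Split\ network and its analysis.

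In static selfish routing, Roughgarden \cite{Roughgarden} derived the hardness of network design by embedding a disjoint paths problem in the Braess network, whose shape our construction shares. Correa, Schulz and Stier-Moses \cite{CSS} showed that minimizing the maximum latency of a flow is NP-hard. Bhaskar, Ligett and Schulman \cite{BLS} studied budgeted capacity improvement for static equilibria.

\paragraph*{AI Disclosure}
This paper, including its proofs, was written by an AI system.

\section{Model and Preliminaries}\label{sec:model}
A network is a directed graph $G=(V,E)$ with a source $s$, a sink $t$, capacities $\nu_e>0$, transit times $\tau_e\ge0$ and an inflow rate $u_0>0$. As in \cite{DPRS}, each node is on an $s$-$t$-path, no directed cycle has transit time $0$, and every $s$-$t$-cut has capacity at least $u_0$. For a vector $y\in\RR^E$ and an arc set $F$ we write $y(F)=\sum_{e\in F}y_e$. The \emph{length} of a path $P$ is $\tau(P)$, and $[m]=\{1,\dots,m\}$.

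\subsection{Nash Flows over Time}
Starting from an empty network, flow appears at $s$ at rate $u_0$. Each arc $e$ has a first-in-first-out queue that is served at rate $\nu_e$, and a particle that leaves the queue needs another $\tau_e$ time units to cross the arc. In a \emph{Nash flow over time}, almost every particle takes a quickest route to $t$, given the queues that it will meet. A \emph{steady state} is reached once all queues stay constant. We denote the travel time from $s$ to $t$ in the steady state by $\Delta(\nu)$. Formal definitions can be found in \cite{CCO}. We use the dynamics only through Theorem~\ref{thm:cco}.

\subsection{Setting}
From now on, a \emph{flow} is a static nonnegative $s$-$t$-flow. It is \emph{feasible} if $f\le\nu$, and its \emph{cost} is $\sum_e\tau_ef_e$. For $0\le z\le u_0$, let $c(z)$ be the least cost of a feasible flow of value $z$. By linear programming duality,
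\begin{equation}\tag{$\mathrm D_{\nu,z}$}
c(z)=\max\Big\{z\,d_t-\sum_{e\in E}\nu_eq_e \;:\; d_s=0,\quad q\ge0,\quad d_w\le d_v+\tau_e+q_e\ \ \forall e=vw\in E\Big\}.
\end{equation}
Like the optimal value of any linear program whose right-hand side varies, $c$ is piecewise linear with finitely many pieces.

\begin{theorem}[{Cominetti, Correa and Olver \cite[Theorems 1 and 3]{CCO}}]\label{thm:cco}
A Nash flow over time reaches a steady state in finite time. The steady-state travel times $d_v$ from $s$ to $v$ and the queueing times $q_e$ form an optimal solution of $(\mathrm D_{\nu,u_0})$. In particular, this solution has $d_t=\Delta(\nu)$.
\end{theorem}

\section{Structural Results}\label{sec:structure}
Optimal dual solutions may disagree on $d_t$. For this reason, \cite{DPRS} evaluates a capacity vector after multiplying it by $1+\eta$ for a small $\eta>0$. The resulting travel time is a marginal cost. Let $\Delta^+(\nu)$ be the slope of the last linear piece of $c$, so that
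\begin{equation}\label{eq:slope}
c(u_0)-c(u_0-h)=h\,\Delta^+(\nu)\qquad\text{for all sufficiently small }h>0.
\end{equation}

\begin{lemma}\label{lem:marginal}
For all sufficiently small $\eta>0$ we have $\Delta((1+\eta)\nu)=\Delta^+(\nu)$.
\end{lemma}
\begin{proof}
For small $\eta$, the point $u=u_0/(1+\eta)$ is interior to the last piece of $c$. By Theorem~\ref{thm:cco}, the program $(\mathrm D_{(1+\eta)\nu,u_0})$ has an optimal solution $(d,q)$ with $d_t=\Delta((1+\eta)\nu)$. Dividing the objective by $1+\eta$ shows that $(d,q)$ is also optimal for $(\mathrm D_{\nu,u})$. Hence the affine function $z\mapsto z\,d_t-\sum_e\nu_eq_e$ is at most $c$ and equals $c$ at $u$. Its slope $d_t$ is therefore the slope of $c$ at $u$.
\end{proof}

\begin{corollary}\label{cor:path}
Let $f$ be a feasible flow of value $u_0$ and minimum cost. Every $s$-$t$-path $P$ in the support of $f$ has length at most $\Delta^+(\nu)$.
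\end{corollary}
\begin{proof}
Removing a small amount $h$ of flow from $P$ gives $c(u_0-h)\le c(u_0)-h\,\tau(P)$. Now apply \eqref{eq:slope}.
\end{proof}

\section{Optimizing Steady-State Travel Time}\label{sec:hardness}
By Lemma~\ref{lem:marginal}, Definitions 4.1 and 4.4 of \cite{DPRS} take the following form.

\begin{definition}
An instance of \SSCA\ is a network together with a budget $B>0$. The goal is to minimize $\Delta^+(\nu+\xi)$ over all $\xi\in\RR_{\ge0}^E$ with $\xi(E)\le B$. An \emph{$\alpha$-budget augmentation algorithm} runs in polynomial time and returns $\xi\ge0$ with $\xi(E)\le B+\alpha\max\{B,u_0\}$ such that $\Delta^+(\nu+\xi)$ is at most the optimum for budget $B$.
\end{definition}

\subsection{Reduction from Set Splitting}
An instance of \Split\ consists of a set $X$ of $n$ elements and $m\ge1$ nonempty subsets $A_1,\dots,A_m$. A \emph{splitting} colors every element red or blue so that each of these subsets contains both colors. Deciding whether one exists is NP-complete \cite{Lovasz}.

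The idea is as follows. Each set $A_j$ must send flow to one of its elements, and this flow has already traveled distance $1$. It must also receive flow from one of its elements, and that flow still has distance $1$ ahead of it. An element that plays both roles lies on a path of length $2$. So if the travel time is below $2$, the two roles serve as the two colors.

\textbf{Construction of the \SSCA\ instance:} Fix an integer $M\ge1$, and set
\[
A_0=X,\qquad u_0=n+2m,\qquad B=2m.
\]
Take nodes $s$ and $t$, one node for each $x\in X$, and nodes $a_j,b_j$ for $j=0,\dots,m$. Join them as follows (see Figure~\ref{fig:reduction}).
\begin{itemize}
\item For $j=0,\dots,m$ and $x\in A_j$, add arcs $a_jx$ and $xb_j$ with capacity $1$ and transit time $0$.
\item For $j=0,\dots,m$, add an \emph{entry chain} $s\leadsto a_j$ and an \emph{exit chain} $b_j\leadsto t$. Each is a path of $M$ arcs with new inner nodes. For $j=0$, all its arcs have capacity $n+m$ and transit time $0$. For $j\ge1$, all its arcs have capacity $1$, the first has transit time $1$, and the others have transit time $0$.
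\item Add an arc $st$ with capacity $u_0$ and transit time $2$.
\end{itemize}
This is a DAG with $N=2+n+2(m+1)M$ nodes, and the arc $st$ gives every cut capacity at least $u_0$. The capacities of the entry chains sum to exactly $u_0$, and so do those of the exit chains.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
  v/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[v] (s) at (0,0) {$s$};
\node[v] (aj) at (3.4,0.9) {$a_j$};
\node[v] (a0) at (3.4,-0.9) {$a_0$};
\node[v,fill=red!20] (x) at (5.7,0.9) {$x_j$};
\node[v,fill=blue!20] (y) at (5.7,-0.9) {$y_j$};
\node[v] (b0) at (8,0.9) {$b_0$};
\node[v] (bj) at (8,-0.9) {$b_j$};
\node[v] (t) at (11.4,0) {$t$};
\draw[->,dashed,thick] (s) -- node[above,sloped] {$(1,1)$} (aj);
\draw[->,dashed,thick] (s) -- node[below,sloped] {$(n+m,0)$} (a0);
\draw[->,dashed,thick] (b0) -- node[above,sloped] {$(n+m,0)$} (t);
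\draw[->,dashed,thick] (bj) -- node[below,sloped] {$(1,1)$} (t);
\draw[->] (aj) -- (x);  \draw[->] (aj) -- (y);
\draw[->] (a0) -- (x);  \draw[->,ultra thick] (a0) -- (y);
\draw[->,ultra thick] (x) -- (b0);  \draw[->] (x) -- (bj);
\draw[->] (y) -- (b0);  \draw[->] (y) -- (bj);
\draw[->] (s) .. controls (1,2.6) and (10.4,2.6) .. node[above] {$(u_0,2)$} (t);
\end{tikzpicture}
\caption{The network for one set $A_j=\{x_j,y_j\}$. Labels give capacity and length, unlabeled arcs have data $(1,0)$, and dashed arrows are chains of $M$ arcs. Lemma~\ref{lem:yes} widens the two thick arcs.}
\label{fig:reduction}
\end{figure}

\begin{lemma}\label{lem:yes}
If a splitting exists, then some $\xi\ge0$ with $\xi(E)=B$ achieves $\Delta^+(\nu+\xi)\le1$.
\end{lemma}
\begin{proof}
For each $j\in[m]$, pick a red $x_j\in A_j$ and a blue $y_j\in A_j$, and add one unit of capacity to each of $x_jb_0$ and $a_0y_j$. This spends $2m=B$. Let $c$ refer to the new capacities. Send one unit along each of the paths
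\begin{align*}
&s\leadsto a_0\to x\to b_0\leadsto t &&(x\in X),\\
&s\leadsto a_j\to x_j\to b_0\leadsto t\quad\text{and}\quad s\leadsto a_0\to y_j\to b_j\leadsto t &&(j\in[m]).
\end{align*}
This flow fills every chain exactly. Any other arc carries at most one unit plus the capacity added to it. So the flow is feasible, and it has value $u_0$ and cost $2m$. Thus $c(u_0)\le u_0-n$.

The $n$ paths in the first line are the only $s$-$t$-paths of length less than $1$. No element $x$ is both red and blue, so one of the arcs $a_0x$ and $xb_0$ still has capacity $1$. In a path decomposition of any feasible flow, these $n$ paths therefore carry at most $n$ units in total. Thus $c(z)\ge z-n$ for all $z$. The two bounds give $c(u_0)-c(u_0-h)\le h$, and \eqref{eq:slope} completes the proof.
\end{proof}

\begin{lemma}\label{lem:no}
If $\xi\ge0$ satisfies $\xi(E)<M$ and $\Delta^+(\nu+\xi)<2$, then a splitting exists and can be computed from $\xi$ in polynomial time.
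\end{lemma}
\begin{proof}
Compute a minimum cost flow $f$ of value $u_0$ for the capacities $\nu+\xi$. By Corollary~\ref{cor:path}, its support contains no $s$-$t$-path of length $2$. In particular, $f_{st}=0$.

Spending $\beta$ on a chain raises its capacity by at most $\beta/M$. If some entry chain carried no flow, the others could carry at most $u_0-1+\xi(E)/M<u_0$, which is too little. So every entry chain carries flow, and by the same argument so does every exit chain.

Color $x$ red if it receives flow from some $a_i$ with $i\ge1$, and blue otherwise. Let $j\in[m]$. The node $a_j$ sends flow to an element of $A_j$, which is then red. The node $b_j$ receives flow from an element $y\in A_j$. If $y$ were red, the support would contain a path $s\leadsto a_i\to y\to b_j\leadsto t$ with $i,j\ge1$, which has length $2$. So $y$ is blue, and $A_j$ contains both colors.
\end{proof}

\subsection{NP-Hardness and Inapproximability}
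\begin{theorem}\label{thm:strong}
\SSCA\ is strongly NP-hard on DAGs.
\end{theorem}
\begin{proof}
Take $M=B+1$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimum is at most $1$ if and only if a splitting exists. The network has polynomial size, and all its data are integers of size at most $n+2m$.
\end{proof}

\begin{theorem}\label{thm:inapprox}
Let $\varepsilon\in(0,1)$ be fixed. If \SSCA\ has an $N^{1-\varepsilon}$-budget augmentation algorithm on DAGs with $N$ nodes, then $\mathrm P=\mathrm{NP}$. This holds even if the travel time of its output may be $\rho$ times the optimum, for any $\rho\in[1,2)$.
\end{theorem}
\begin{proof}
Take $M=(3u_0)^{2\lceil1/\varepsilon\rceil}$, which is polynomial in $n+m$, and run the algorithm on the constructed instance. We have $B\le u_0$, $N\le(u_0+4)M\le3u_0M$ and $M^\varepsilon\ge9u_0^2$. So the output $\xi$ satisfies
\[
\xi(E)\le 2u_0N^{1-\varepsilon}\le6u_0^2M^{1-\varepsilon}<M.
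\]
If a splitting exists, then $\Delta^+(\nu+\xi)\le\rho<2$ by Lemma~\ref{lem:yes}, and the procedure of Lemma~\ref{lem:no} finds a splitting. Running this procedure and checking its result thus decides \Split\ in polynomial time.
\end{proof}

\begin{remark}
The exponent is best possible. Adding $u_0$ to every arc of a shortest $s$-$t$-path $P$ costs less than $Nu_0$ and makes $c(z)=z\,\tau(P)$ on $[0,u_0]$. The travel time is then $\tau(P)$, and by Corollary~\ref{cor:path} no allocation does better.
\end{remark}

\appendix
\section{Appendix}
All statements in this appendix are due to \cite{DPRS}. We prove the two structural ones by more direct arguments.

\subsection{Hyperplanes in General Networks}
Let $\mathbb H_G$ be the union of the hyperplanes $\{\nu:\nu(F)-\nu(F')=u_0\}$, where $F$ is a set of arcs leaving some $s$-$t$-cut $S$ and $F'$ is a set of arcs entering $S$. We find the separating hyperplane by cutting the network where one potential overtakes another. The same device is used in the uniqueness proofs for thin flows \cite{CCL,OSV}.

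\begin{theorem}[{\cite[Corollary 3.3 and Theorem 3.4]{DPRS}}]
Let $\nu,\bar\nu\notin\mathbb H_G$, and let $(d,q)$ and $(\bar d,\bar q)$ be optimal for $(\mathrm D_{\nu,u_0})$ and $(\mathrm D_{\bar\nu,u_0})$. If $d_t>\bar d_t$, then one of the hyperplanes strictly separates $\nu$ from $\bar\nu$. Consequently, $d_t$ is unique outside $\mathbb H_G$, and $\Delta$ is constant in the interior of each cell.
\end{theorem}
\begin{proof}
Let $f$ and $\bar f$ be minimum cost flows of value $u_0$ for $\nu$ and $\bar\nu$, and let $S=\{v:d_v\le\bar d_v\}$. Then $s\in S$ and $t\notin S$. Let $F$ consist of the arcs leaving $S$ with $\bar f_e>0$, and $F'$ of the arcs entering $S$ with $f_e>0$.

For $e=vw\in F$, complementary slackness gives $d_w-d_v>\bar d_w-\bar d_v\ge\tau_e$. Hence $q_e>0$ and $f_e=\nu_e$. Symmetrically, $\bar f_e=\bar\nu_e$ for $e\in F'$. Both flows send a net amount of $u_0$ across $S$, so
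\[
\nu(F)-\nu(F')\le f(F)-f(F')\le u_0\le\bar f(F)-\bar f(F')\le\bar\nu(F)-\bar\nu(F').
\]
Neither end equals $u_0$, since $\nu,\bar\nu\notin\mathbb H_G$. Uniqueness is the case $\nu=\bar\nu$, and the claim about $\Delta$ follows from Theorem~\ref{thm:cco}.
\end{proof}

\subsection{Series-Parallel Networks}
A series-parallel network is built from single arcs by series and parallel compositions. For a flow $g$, let $L(g)$ be the greatest length of an $s$-$t$-path in its support, with $L(0)=0$.

\begin{lemma}[{cf.\ \cite[Lemma 3.10]{DPRS}}]\label{lem:sp}
In a series-parallel network, $\Delta^+(\nu)$ is the minimum of $L(g)$ over all feasible flows $g$ of value $u_0$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:path}, a minimum cost flow $g$ has $L(g)\le\Delta^+(\nu)$. Conversely, let $g$ be any feasible flow of value $u_0$. Let $f$ be a minimum cost flow whose value $z<u_0$ is interior to the last piece of $c$.

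Since $g$ has larger value than $f$, there is an $s$-$t$-path $P$ with $g_e>f_e$ on all its arcs. This known fact \cite{Milchtaich} follows by induction: $g$ has the larger value in both parts of a series composition, and in at least one part of a parallel composition. Augmenting $f$ along $P$ by a small $h>0$ gives $c(z+h)\le c(z)+h\,\tau(P)$. Hence $\Delta^+(\nu)\le\tau(P)\le L(g)$.
\end{proof}

Call $\sum_e\max\{g_e-\nu_e,0\}$ the \emph{overflow} of $g$. It is the least budget that makes $g$ feasible. By Lemma~\ref{lem:sp}, \SSCA\ on a series-parallel network amounts to minimizing $L(g)$ over flows $g$ of value $u_0$ with overflow at most $B$. From here on we follow \cite{DPRS}, apart from a choice of grid that removes a case distinction.

\begin{theorem}[{\cite[Theorems 4.5, 4.7 and 4.8]{DPRS}}]
On series-parallel networks:
\begin{enumerate}
\item[(a)] \SSCA\ is weakly NP-hard.
\item[(b)] If $u_0$ and $\nu$ are integral, it can be solved in time $O(|E|\,u_0^2(B+1)^2)$.
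\item[(c)] For $\varepsilon\in(0,1]$, it has an $\varepsilon$-budget augmentation algorithm with running time $O(|E|^5/\varepsilon^4)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take a \textsc{Knapsack} instance with $k$ items, positive weights $w_i$, profits $0<p_i\le K$ and capacity $B$. Set $u_0=1+\max_iw_i$. Compose $k$ pairs of parallel arcs in series, where pair $i$ has data $(\nu_e,\tau_e)=(u_0,K)$ and $(u_0-w_i,K-p_i)$. Let $I$ be the set of pairs whose first arc $g$ avoids. Then $L(g)=kK-\sum_{i\in I}p_i$. The overflow is at least $\sum_{i\in I}w_i$, with equality if the other pairs use only their first arc. So the optimum of \SSCA\ determines the optimal profit.

(b) Minimizing the overflow among flows of value $u_0$ within a given support is a minimum cost flow problem: replace each arc by a free copy of capacity $\nu_e$ and an uncapacitated copy of unit cost. This problem has an integral optimum, and shrinking the support does not increase $L$. So it suffices to consider integral flows.

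For a network $H$ in a fixed decomposition of $G$ and integers $0\le z\le u_0$ and $0\le b\le B$, let $T_H(z,b)$ be the least $L(g)$ over integral flows in $H$ of value $z$ and overflow at most $b$. For a single arc $e$, this is $0$ if $z=0$, $\tau_e$ if $0<z\le\nu_e+b$, and $\infty$ otherwise. If $H$ is composed of $H_1$ and $H_2$, then
\begin{align*}
T_H(z,b)&=\min_{0\le b'\le b}\ \big(T_{H_1}(z,b')+T_{H_2}(z,b-b')\big)&&\text{(series)},\\
T_H(z,b)&=\min_{0\le z'\le z,\ 0\le b'\le b}\ \max\{T_{H_1}(z',b'),\,T_{H_2}(z-z',b-b')\}&&\text{(parallel)}.
\end{align*}
There are $O(|E|\,u_0(B+1))$ entries, and each takes time $O(u_0(B+1))$. Backtracking from $T_G(u_0,\lfloor B\rfloor)$ gives an optimal flow.

(c) No flow of value $u_0$ has overflow above $|E|u_0$, so we may assume $B\le|E|u_0$. Then $\gamma=\varepsilon\max\{B,u_0\}/|E|$ is at most $u_0$, and $\delta=u_0/\lceil u_0/\gamma\rceil$ lies in $[\gamma/2,\gamma]$. Round all capacities up to multiples of $\delta$. This increases no overflow, so it does not increase the optimum. Apply (b) in units of $\delta$. Since $u_0/\delta$ and $B/\delta$ are at most $2|E|/\varepsilon$, this takes time $O(|E|^5/\varepsilon^4)$. With respect to the original capacities, the flow found has overflow at most $B+|E|\delta\le B+\varepsilon\max\{B,u_0\}$.
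\end{proof}

\end{document}
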